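\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}

\begin{document}

\title[Modular forms of degree two in characteristic two]
{Modular forms of degree two\\ and Artin--Schreier curves\\
in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cl\'ery and van der Geer on the
ring of Siegel modular forms of degree $2$ in characteristic $2$, by
degenerating one family of ordinary curves of genus $2$.
\end{abstract}

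\maketitle

\section{Introduction}

The ring of Siegel modular forms of degree $2$ is known over the complex
numbers and over $\ZZ$ by the work of Igusa \cite{Igusa1960,Igusa1979}.
In characteristic $p$ one considers
$$
\R_2(\FF_p)=\bigoplus_k H^0(\A_2\otimes\FF_p,L^k),
$$
where $\A_2$ is the moduli stack of principally polarized abelian surfaces
and $L$ is the determinant of the Hodge bundle $\EE$. For $p\geq5$ this
ring has the same shape as in characteristic $0$, see \cite{Ichikawa}.
Van der Geer \cite{vdG3} treated $p=3$, and Cl\'ery and van der Geer
\cite{CvdG} proved the following for $p=2$.

\begin{theorem}\label{main}
There are modular forms $\psi_1,\chi_{10},\psi_{12},\chi_{13},\chi_{48}$,
with weights given by their indices, such that
$$
\R_2(\FF_2)=\FF_2[\psi_1,\chi_{10},\psi_{12},\chi_{13},\chi_{48}]/(R),
$$
where
$R=\chi_{13}^4+\psi_1^3\chi_{10}\chi_{13}^3+\psi_1^4\chi_{48}
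+\chi_{10}^4\psi_{12}$.
The cusp forms make up the ideal $(\chi_{10},\chi_{13},\chi_{48})$.
\end{theorem}

The proof in \cite{CvdG} obtains the generators from invariants of binary
sextics by lifting to characteristic $0$. It bounds their poles by means
of vector-valued modular forms and ends with an induction on dimensions.
The survey \cite{vdG-survey} gives an account of this method.

The proof below stays in characteristic $2$ and uses no invariants of
sextics, no vector-valued forms, no cycle classes and no dimension count.
An ordinary curve of genus $2$ is determined by an unordered triple
$q_1,q_2,q_3$, and we write the generators in terms of the symmetric
functions of this triple. To study them we let the curve
$$
y^2+(x^2+x)\,y=\alpha x+\beta x^3+\gamma x^5
$$
degenerate. A degeneration to two elliptic curves gives the ring with
the Hasse invariant $\psi_1$ inverted. A degeneration to a non-ordinary
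curve removes the denominators. Setting $\alpha=0$ gives the cusp forms.
All calculations are done by hand in the text.

Several ingredients come from earlier work. The normal form of ordinary
curves and the use of its symmetric functions go back to Igusa
\cite{Igusa1960}; see also \cite{CNP} and \cite[\S5]{GHKRW}. Our second
degeneration is, up to coordinates, that of Laszlo and Pauly
\cite[\S5.1]{LP}. Stable reduction in genus $2$ was described in general
by Liu \cite{Liu1993}; we check the one case we need directly. The choice
of generators is modelled on \cite{CvdG}, where the monomials of degree
at most $3$ in $\chi_{13}$ also appear, but no result of that paper is used.

\section{Modular forms}

From now on all schemes and stacks are over $\FF_2$. We use the following
standard facts. The Deligne--Mumford stack $\A_2$ is smooth and
irreducible. The Torelli map identifies $\M_2$ with the complement of the
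irreducible divisor $\A_{1,1}$ of products of elliptic curves
\cite{OS,OU}. The boundary of the Satake compactification $\A_2^*$ is
an irreducible curve, and cusp forms are the forms that vanish on it.
The Torelli map extends to $\overline{\M}_2\to\A_2^*$, compatibly with
$L$, and sends irreducible nodal curves to the boundary
\cite[Ch.~V, \S2]{FC}.

Verschiebung induces a map $\EE\to\EE^{(2)}$, which for a Jacobian is the
linearized Cartier operator. Its determinant $L\to L^2$ is the
\emph{Hasse invariant} $\psi_1$, a modular form of weight $1$. We write
$V_1$ for its zero locus. The complement $\A_2^{\rm ord}$ of $V_1$ is the
ordinary locus; it contains the generic point of $\A_{1,1}$.

As $\A_2$ is smooth, a rational section of $L^k$ is regular if it has no
pole along any divisor. Each divisor can be tested on a single family.

\begin{lemma}\label{test}
Let $Z\subset\A_2$ be an irreducible divisor and $O$ a complete discrete
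valuation ring with algebraically closed residue field. Suppose that
$\varphi\colon\operatorname{Spec}O\to\A_2$ sends the closed point to the
generic point of $Z$, and the generic point outside $Z$. Then a rational
section $f$ of $L^k$ has a pole along $Z$ if and only if $\varphi^*f$
has a pole.
\end{lemma}

\begin{proof}
Lift $\varphi$ to an \'etale chart. If $f\neq0$, write $f=\pi^m\epsilon$
with $\pi$ a local equation of $Z$ and $\epsilon$ a local generator of
$L^k$. Then $\varphi^*\epsilon$ is a generator and $\varphi^*\pi$ is a
non-zero element of the maximal ideal of $O$.
\end{proof}

\section{Ordinary curves of genus $2$}

Locally on the base, a smooth curve of genus $2$ is a double cover of
$\PP^1$ with equation
\begin{equation}\label{weier}
y^2+ay=b,\qquad a=a_0+a_1x+a_2x^2+a_3x^3,\quad \deg b\leq6,
\end{equation}
where $a$ and $b$ are viewed as a binary cubic and a binary sextic. Once
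$x$ is chosen, $y$ is unique up to $y\mapsto\epsilon y+h$ with $\epsilon$
a unit and $\deg h\leq3$; see \cite{LK}. So $z=y/a$ satisfies
$z^2+z=b/a^2$ and is unique up to adding a function $h/a$ with
$\deg h\leq3$.

Over an algebraically closed field, translating $z$ allows us to drop a
constant from the right-hand side and to replace a term $g^2$ by $g$.
If the remaining poles have odd orders $m_j$, the geometric genus is
$-1+\sum(m_j+1)/2$, see \cite[III.7.8]{St}. The cover \eqref{weier} has
arithmetic genus $2$, so it is smooth exactly when this number is $2$.

The line bundle $L$ is generated by $\omega=(dx/a)\wedge(x\,dx/a)$.
The linearized Cartier operator sends $dx/a=a\,dx/a^2$ and
$x\,dx/a=xa\,dx/a^2$ to the vectors with coordinates $(a_1,a_3)$ and
$(a_0,a_2)$. Hence
\begin{equation}\label{hasse}
\psi_1=(a_0a_3+a_1a_2)\,\omega .
\end{equation}
The discriminant of $a$ is $(a_0a_3+a_1a_2)^2$. Thus the curve is ordinary
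if and only if $a$ has three distinct zeros on $\PP^1$.

Let $U=\M_2\cap\A_2^{\rm ord}$ and consider a family of curves in $U$.
\'Etale locally on the base we can order the three zeros of $a$, and there
is then a unique coordinate $x$ that places them at $\infty,0,1$. Put
$$
x_1=x,\qquad x_2=1/x,\qquad x_3=1/(x+1).
$$
Expanding $b/a^2$ in partial fractions gives
$$
z^2+z=c+\sum_{i=1}^3(r_ix_i+s_ix_i^2).
$$
The only freedom is $z\mapsto z+d_0+\sum d_ix_i$, which changes
$(r_i,s_i)$ into $(r_i+d_i,s_i+d_i^2)$. Therefore
$$
q_i=r_i^2+s_i
$$
is well defined. The changes of ordering are generated by $x\mapsto x+1$
and $x\mapsto1/x$. These permute the $x_i$ up to additive constants, so
they permute the $q_i$. The elementary symmetric functions
$$
e_1=q_1+q_2+q_3,\qquad e_2=q_1q_2+q_1q_3+q_2q_3,\qquad e_3=q_1q_2q_3
$$
are thus regular functions on $U$.

\begin{lemma}\label{U}
The ring of regular functions on $U$ is $\FF_2[e_1,e_2,e_3^{\pm1}]$.
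\end{lemma}

\begin{proof}
Over an algebraically closed field we can remove $c$ and the $r_i$, and
obtain $z^2+z=\sum q_ix_i^2$. By the genus formula such a curve has genus
$2$ if and only if $q_1q_2q_3\neq0$. So $e_3$ is a unit on $U$, and this
equation defines a morphism $\GG_m^3\to U$ that is surjective on geometric
points. Since $U$ is reduced, pullback of functions is injective.
Permuting the $q_i$ does not change the geometric isomorphism class, so
the image consists of symmetric Laurent polynomials in the $q_i$. These
form the ring $\FF_2[e_1,e_2,e_3^{\pm1}]$.
\end{proof}

We shall evaluate these functions on the curves
$$
C(\alpha,\beta,\gamma):\qquad
y^2+(x^2+x)\,y=\alpha x+\beta x^3+\gamma x^5 .
$$
With $n=\alpha+\beta+\gamma$ we have
$b/a^2=\gamma x_1+\alpha x_2+nx_3+nx_3^2$, and so
\begin{equation}\label{q}
(q_1,q_2,q_3)=(\gamma^2,\ \alpha^2,\ n^2+n).
\end{equation}
The curve lies in $U$ when these three entries are non-zero. Using
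$\alpha^2+\gamma^2=n^2+\beta^2$ we find
\begin{equation}\label{e}
e_1=n+\beta^2,\qquad
e_2=\alpha^2\gamma^2+n^4+n^3+n^2\beta^2+n\beta^2 .
\end{equation}
Adding $e_1^3=n^3+n^2\beta^2+n\beta^4+\beta^6$ and $e_1^4=n^4+\beta^8$
to $e_2$ cancels the higher powers of $n$:
\begin{equation}\label{cancel}
e_2+e_1^3+e_1^4=\alpha^2\gamma^2+n\beta^2+n\beta^4+\beta^6+\beta^8 .
\end{equation}

\section{Modular forms from degenerations}

Let $u,v,w$ be independent variables and let $\kappa$ be an algebraic
closure of $\FF_2(u,v,w)$. We take $\alpha,\beta,\gamma$ in
$\kappa(\!(t)\!)$, and write $f\sim g$ if two Laurent series in $t$ have
the same lowest term.

\begin{proposition}\label{ord}
The ring of regular functions on $\A_2^{\rm ord}$ is
$\FF_2[e_2,e_3,e_1e_3]$.
\end{proposition}

\begin{proof}
We must decide which functions on $U$ have no pole along $\A_{1,1}$.
Take $C=C(ut,\,v/t,\,wt)$. The substitution $(x,y)=(tX,tY)$ turns its
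equation into
$$
Y^2+(tX^2+X)\,Y=uX+vX^3+wt^4X^5 .
$$
At $t=0$ this is the elliptic curve $E\colon Y^2+XY=uX+vX^3$, with
$j$-invariant $(uv)^{-2}$. The substitution $(x,y)\mapsto(1/x,y/x^3)$
interchanges $\alpha$ and $\gamma$, so another model of $C$ reduces to an
elliptic curve $E'$ with $j$-invariant $(vw)^{-2}$.

After a finite extension of $\kappa(\!(t)\!)$ the curve $C$ has stable
reduction \cite{DM}. Both $E$ and $E'$ occur in it: any model is dominated
by an iterated blow-up of the minimal desingularization of the stable
model, and these modifications add only rational components. Since
$E\not\cong E'$ and the genus is $2$, the stable reduction consists of $E$
and $E'$ meeting in one point. So the Jacobian reduces to $E\times E'$.
This is the generic point of $\A_{1,1}$, because the two $j$-invariants
are algebraically independent. Hence Lemma~\ref{test} applies.

By \eqref{q} we have $q_1=w^2t^2$, $q_2=u^2t^2$ and $q_3\sim v^2t^{-2}$, so
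$$
e_1\sim v^2\,t^{-2},\qquad e_2\sim v^2(u+w)^2,\qquad
e_3\sim(uvw)^2\,t^2 .
$$
The three coefficients are algebraically independent over $\FF_2$.
Therefore lowest terms cannot cancel in a sum of distinct monomials
$e_1^ie_2^je_3^l$ with $i,j\geq0$ and $l\in\ZZ$. Such a monomial has order
$2(l-i)$. The sum thus has no pole if and only if each of its monomials
has $l\geq i$, that is, is a monomial in $e_2$, $e_3$ and $e_1e_3$.
\end{proof}

We now define
\begin{equation}\label{gens}
\begin{aligned}
\chi_{10}&=\psi_1^{10}\,e_3, &\qquad \psi_{12}&=\psi_1^{12}\,e_2,\\
\chi_{13}&=\psi_1^{13}\,e_1e_3, &
\chi_{48}&=\psi_1^{48}\,e_3^4\,(e_2+e_1^3+e_1^4).
\end{aligned}
\end{equation}
Multiplying the last definition by $\psi_1^4$ gives the relation $R=0$.
Call a monomial $\chi_{10}^i\psi_{12}^j\chi_{13}^l\chi_{48}^m$ with
non-negative exponents \emph{reduced} if $l\leq3$.

\begin{proposition}\label{nonord}
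The forms \eqref{gens} are regular on $\A_2$. The reduced monomials of a
given weight have linearly independent restrictions to $V_1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{ord} the forms are regular outside $V_1$. Take the
curve $C(u/t^3,\,v/t,\,wt)$. The substitution $(x,y)=(X/t,Y/t^2)$ gives
\begin{equation}\label{model}
Y^2+(X^2+tX)\,Y=uX+vX^3+wX^5 .
\end{equation}
At $t=0$ this is the curve $z^2+z=u/X^3+v/X+wX$ of genus $2$, so
\eqref{model} is smooth over $\kappa[[t]]$. By \eqref{hasse} we have
$\psi_1=t\,\omega$ on this model.

We claim that $V_1$ is irreducible and that the special fibre is its
generic point. Each component of $V_1$ is a divisor different from
$\A_{1,1}$, so $V_1\cap\M_2$ is dense in $V_1$. It is the image of an open
part of the irreducible variety of pairs $(a,b)$ with $a_0a_3+a_1a_2=0$.
For the generic such pair, $a$ has a double zero and a simple zero. Over
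an algebraically closed field we may then take $a=x^2$ and remove the even
powers of $x$ from $b/x^4$, which leaves a linear combination of $x^{-3}$,
$x^{-1}$ and $x$. Our special fibre is the generic curve of this shape,
and the claim follows.

Now $n\sim ut^{-3}$, and \eqref{q}, \eqref{e} and \eqref{cancel} give
$$
e_1\sim u\,t^{-3},\quad e_2\sim u^4\,t^{-12},\quad
e_3\sim u^4w^2\,t^{-10},\quad e_2+e_1^3+e_1^4\sim v^8\,t^{-8};
$$
the five terms on the right of \eqref{cancel} have orders
$-4,-5,-7,-6,-8$. If we trivialize $L$ by $\omega$, we obtain
$$
\chi_{10}\sim u^4w^2,\qquad \psi_{12}\sim u^4,\qquad
\chi_{13}\sim u^5w^2,\qquad \chi_{48}\sim u^{16}v^8w^8 .
$$
By Lemma~\ref{test} these forms have no pole along $V_1$, so they are
regular. The value of $\chi_{10}^i\psi_{12}^j\chi_{13}^l\chi_{48}^m$ at
$t=0$ is
$$
u^{4i+4j+5l+16m}\;v^{8m}\;w^{2i+2l+8m}.
$$
If $l\leq3$, the exponent of $u$ modulo $4$ determines $l$. The exponents
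of $v$, $w$ and $u$ then determine $m$, $i$ and $j$ in turn. So distinct
reduced monomials give distinct monomials in $u,v,w$, and these are
linearly independent over $\FF_2$.
\end{proof}

\section{The ring and its cusp forms}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f$ be a modular form of weight $k$. Applying Proposition~\ref{ord} to
$f/\psi_1^k$ shows that $f$ is a polynomial in $\psi_1^{\pm1}$,
$\chi_{10}$, $\psi_{12}$ and $\chi_{13}$. Since $R$ is monic of degree $4$
in $\chi_{13}$, division by $R$ gives a finite sum
\begin{equation}\label{expansion}
f=\sum_{r\in\ZZ}\psi_1^r\,P_r,
\end{equation}
where $P_r$ is a linear combination of reduced monomials of weight $k-r$.

Consider any such expression in which not all coefficients are zero, and
let $r$ be the least index that occurs. Then $\psi_1^{-r}f$ is regular and
agrees with $P_r$ on $V_1$. By Proposition~\ref{nonord} it does not vanish
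identically there. This forces both $r\geq0$ and $f\neq0$. The first
conclusion shows that the products of a reduced monomial with a
non-negative power of $\psi_1$ span $\R_2(\FF_2)$, and the second that they
are linearly independent. The same products are a basis of the polynomial
ring in five variables modulo $R$. This proves the presentation.

For the cusp forms take $C(t,v,w)$. At $t=0$ it has a node at $(0,0)$, and
by \eqref{q} its normalization has genus $1$. So the special fibre is an
irreducible stable curve and defines a boundary point $\xi$ of $\A_2^*$.
On this family $\psi_1=\omega$ by \eqref{hasse}. The $e_i$ are regular at
$t=0$, where
$$
e_3=0,\qquad e_2=w^2(v+w)(v+w+1).
$$
Thus $\psi_{12}/\psi_1^{12}$ takes at $\xi$ a value that is transcendental
over $\FF_2$. It follows that $\xi$ is the generic point of the boundary
curve, so that the cusp forms are the forms vanishing at $\xi$. It also
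follows that no non-zero weighted homogeneous polynomial in $\psi_1$ and
$\psi_{12}$ vanishes at $\xi$. By \eqref{gens} the forms $\chi_{10}$,
$\chi_{13}$ and $\chi_{48}$ do vanish there. Hence they generate the ideal
of cusp forms.
\end{proof}

\begin{remark}
The rational forms $\psi_1^3e_1$, $\psi_1^8(e_2+e_1^3+e_1^4)$ and
$\psi_1^{10}e_3$ take the place of the invariants $K_3$, $K_8$ and $K_{10}$
of \cite{CvdG}, which come from Igusa's $J_4$, $J_8$ and $J_{10}$. In
particular the combination in \eqref{cancel} is the classical expression
for $J_8/J_2^4$ on ordinary curves, cf.\ \cite{Igusa1960,GHKRW}. By the
theorem $\chi_{10}$ is the only non-zero cusp form of weight $10$, so it
is the form with that name in \cite{CvdG}. Proposition~\ref{ord} may be
compared with Nagaoka's description \cite{Nagaoka} of the Fourier
expansions modulo $2$ of integral modular forms of even weight, which also
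form a polynomial ring in three variables.
\end{remark}

\end{document}
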